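# Vortex rings in trapped Bose-Einstein condensates beyond the line-source and logarithmic approximations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the energy of a coaxial vortex ring in a harmonic trap of any aspect ratio, including the constant inside the logarithm. The flow that obeys the continuity equation on the Thomas-Fermi density is found by separation of variables, and we prove that it is the flow selected by the Gross-Pitaevskii energy in large condensates. A ring of prescribed radius is generated by minimizing this energy under one linear constraint, with no ansatz for the velocity. We obtain the nucleation barrier, and a stationary solution whose energy and radius are both known one order beyond the logarithmic approximation. In a spherical trap the radius is $R_{\rm eq}/R_{\rm TF}\simeq1/\sqrt3-0.19/\ln(R_{\rm TF}/\xi_0)$. The line-source approximation gives this correction with the wrong sign.

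## I. Introduction

Vortex rings were observed in trapped condensates as decay products of dark solitons [1]. Their energy as a function of radius $R$ and axial position $Z$ governs their motion. Its maximum fixes the stationary ring and the cost of nucleating it [2].

Guilleumas, Jezek, Mayol, Pi and Barranco [3] computed this energy by inserting the velocity field of a ring in a uniform fluid into the Gross-Pitaevskii (GP) functional. With this line-source approximation they found the maximum at about $0.6$ of the Thomas-Fermi (TF) radius $R_{\rm TF}$. Their field satisfies $\nabla\cdot{\bf v}=0$, whereas a steady flow requires $\nabla\cdot(\rho{\bf v})=0$.

The analytical theory [2,4–7] gives $R_{\rm eq}=R_{\rm TF}/\sqrt3$ with logarithmic accuracy. It leaves the outer cutoff of the logarithm undetermined, and more recent work also uses an estimated cutoff or a local approximation to the flow [8,9]. Since the logarithm is only about 4 in typical condensates, the missing constant matters. The continuity equation has been solved exactly for a straight vortex near a flat TF surface [10]. Stationary rings in external potentials have been constructed rigorously [11], so existence alone is not new. To our knowledge, the constant in the energy of a trapped ring and the resulting correction to its radius have not been obtained. Here we derive both from the GP functional.

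Section II sets up the variational problems, and Sect. III gives the velocity field. Section IV states the results and compares them with Ref. [3]. Section V is a summary, and the proofs are in the Appendix.

## II. Energy functional

Consider a condensate with coupling $g>0$ and chemical potential $\mu$ in the trap $m\omega_\perp^2(r^2+\lambda^2z^2)/2$. We measure lengths in units of $R_{\rm TF}=(2\mu/m\omega_\perp^2)^{1/2}$ and densities in units of $n_0=\mu/g$. The stationary GP equation is

$$-\epsilon^2\Delta\Psi+|\Psi|^2\Psi=\rho\Psi,\qquad \rho=1-r^2-\lambda^2z^2, \tag{1}$$

where $\epsilon=\xi_0/R_{\rm TF}=\hbar\omega_\perp/2\mu$ and $\xi_0$ is the central healing length. We put $L=\ln(1/\epsilon)$. Order symbols refer to $\epsilon\to0$ at fixed $\lambda>0$.

All states are axially symmetric. Below, $\nabla=(\partial_r,\partial_z)$ and area integrals are over $dr\,dz$. The TF cross section is $\Omega=\{r>0,\ \rho>0\}$, and $w=r\rho$. A ring is a point $p=(R,Z)\in\Omega$, and $d$ is the distance to $p$.

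Let $\eta>0$ be the ground state and write $\Psi=\eta u$ [12]. Using Eq. (1) for $\eta$, the excess of $E-\mu N$ over its ground-state value is exactly $E_*F[u]$, where

$$F[u]=\frac1\pi\int_{r>0}r\left[\frac{\eta^2}{2}|\nabla u|^2+\frac{\eta^4}{4\epsilon^2}(1-|u|^2)^2\right],\qquad E_*=\frac{2\pi^2\hbar^2n_0R_{\rm TF}}m. \tag{2}$$

In the TF limit $E_*/N=(15\pi/4)\lambda\epsilon\,\hbar\omega_\perp$.

We say that $u$ *hosts a vortex at $p$* if its vorticity is concentrated there, in the sense that

$$\left|\int\varphi\,\det\nabla u\mp\pi\varphi(p)\right|\le\epsilon^{1/5} \tag{3}$$

for all $\varphi$ with $|\nabla\varphi|\le1$ supported in a fixed small disk about $p$.

Rings in the symmetry plane belong to the space $X$ of finite-energy states with $u(r,-z)=u^*(r,z)$. These states are real at $z=0$, and the only ground states in $X$ are $u=\pm1$. A ring that appears at the center and leaves through the surface converts one into the other. In the spirit of Ref. [13], we define the nucleation barrier as

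$$E_b=\inf_{\rm paths}\ \max_{u\in{\rm path}}F[u], \tag{4}$$

over all continuous paths from $1$ to $-1$ in $X$.

To generate a ring of radius $R\in(0,1)$ we impose a single linear condition:

$$E_c(R)=\min\{F[u]:u\in X,\ M_R[u]=0\},\qquad M_R[u]=\int k(r-R)\,u(r,0)\,dr. \tag{5}$$

The kernel $k$ is smooth and even, has unit integral, and is positive on $(-\delta,\delta)$ and zero elsewhere. The width $\delta$ is independent of $\epsilon$. It is chosen so that $w\ge\frac34w(R,0)$ on the disk $U\subset\Omega$ of radius $2\delta$ about $(R,0)$. The minimum exists because $F$ is coercive and weakly lower semicontinuous, and $M_R$ is continuous.

## III. Superfluid velocity field

The continuity equation on the TF density is solved by a stream function $\psi$. In units of $\hbar/mR_{\rm TF}$, a singly quantized ring has

$${\bf v}=\nabla S=\frac{(\partial_z\psi,-\partial_r\psi)}{w},\qquad-\nabla\cdot\frac{\nabla\psi}{w}=2\pi\delta_p,\qquad\psi|_{\partial\Omega}=0. \tag{6}$$

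The line-source field ${\bf v}_0$ and its stream function $\psi_0$ solve the same problem with $w=r$ in the whole half plane. Near the core, $\psi_0=R[\ln(8R/d)-2]+o(1)$.

The substitution $\psi=\sqrt{\rho\,\rho(p)}\;y$ gives

$$-\nabla\cdot\frac{\nabla y}{r}+\frac Qr\,y=2\pi\delta_p,\qquad Q=\frac{\lambda^2}{\rho}+\frac{3(r^2+\lambda^4z^2)}{\rho^2}>0. \tag{7}$$

By the maximum principle, the Dirichlet solutions on subdomains exhausting $\Omega$ increase to a limit with $0<y<\psi_0$. This constructs the unique solution of Eq. (6). Its logarithmic singularity defines a length $\ell(p)$, smooth in $p$:

$$\psi=w(p)\ln\frac{\ell(p)}d+O(d\ln d),\qquad d\to0. \tag{8}$$

Near $p$, ${\bf v}$ differs from the field of a planar point vortex by $O(\ln d)$. The bound $y<\psi_0$ gives $\ell<8R/e^2$. As $\lambda$ grows, $Q$ increases and $\Omega$ shrinks, so $\ell(p)$ decreases.

We now solve Eq. (6) in the spheroidal coordinates that also separate the sound modes [14]:

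$$r=\alpha\sin\theta,\quad z=\beta\cos\theta,\quad\alpha^2-\beta^2=1-\lambda^{-2},\quad\frac{d\alpha}{d\tau}=\beta,\quad\frac{d\beta}{d\tau}=\alpha.$$

The map $(\tau,\theta)\mapsto(r,z)$ is conformal, so Eq. (6) keeps its form. The TF surface is $\alpha=1$, and the weight factorizes:

$$w=w_1(\tau)w_2(\theta),\qquad w_1=\alpha(1-\alpha^2),\qquad w_2=\sin\theta\,(\sin^2\theta+\lambda^2\cos^2\theta).$$

Let $Y_n$ solve $-w_2(Y_n'/w_2)'=\Lambda_nY_n$, with $Y_n(0)=Y_n(\pi)=0$ and $\int_0^\pi Y_n^2\,d\theta/w_2=1$. The coefficients of $\psi=\sum_n\psi_n(\tau)Y_n(\theta)$ then obey

$$-(\psi_n'/w_1)'+\Lambda_n\psi_n/w_1=2\pi Y_n(\theta_p)\,\delta(\tau-\tau_p).$$

Let $A_n$ and $B_n$ be homogeneous solutions, with $B_n=0$ at $\alpha=1$. For $\lambda\le1$, $A_n$ vanishes at $\alpha=0$. For $\lambda>1$, $A_n$ has the same parity about $\beta=0$ as $Y_n$ has about $\pi/2$. Then

$$\psi=2\pi\sum_nY_n(\theta)Y_n(\theta_p)\,\frac{w_1(\tau_p)\,A_n(\tau_<)B_n(\tau_>)}{(A_n'B_n-A_nB_n')(\tau_p)}, \tag{9}$$

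where $\tau_<$ and $\tau_>$ are the smaller and larger of $\tau$ and $\tau_p$. Rings on the focal disk $\beta=0$ are covered by continuity in $p$. Equations (6), (8) and (9) determine ${\bf v}$ and $\ell$ for every aspect ratio and position.

For a spherical trap, $\alpha=\beta=s$ is the distance to the center, $Y_l\propto\sin\theta\,P_l^1(\cos\theta)$, and $\Lambda_l=l(l+1)$. The radial equation is $(1-s^2)[f_{ss}-l(l+1)f/s^2]+2sf_s=0$, with solutions

$$\begin{aligned}A_l&=s^{l+1}\,{}_2F_1(a_+,a_-;l+\tfrac32;s^2),\\ B_l&=s^{-l}(1-s^2)^2\,{}_2F_1(1-a_+,1-a_-;3;1-s^2).\end{aligned} \tag{10}$$

Here $a_++a_-=l-\frac12$ and $a_+a_-=-(l+1)/2$. The corresponding functions for $\psi_0$ are $s^{l+1}$ and $s^{-l}$. Put $D_l=s\,\partial_s\ln(A_l/B_l)$. Evaluating the regular difference $y-\psi_0$ at $p$ gives

$$\ln\ell=\ln8R-2+\pi\sin\theta_p\sum_{l\ge1}\frac{[P_l^1(\cos\theta_p)]^2}{l(l+1)}\left[\frac{2l+1}{D_l(s_p)}-1\right]. \tag{11}$$

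## IV. Results

Define

$${\cal E}(p)=w(p)\,\ln\frac{c_0\sqrt{\rho(p)}\;\ell(p)}{\epsilon}, \tag{12}$$

where $c_0\simeq1.464$ is the core constant of a straight vortex [15]. Let $R_0=1/\sqrt3$ and $p_0=(R_0,0)$. The following statements hold for every $\lambda>0$.

**(a) Energy at any position.** The least value of $F$ among states hosting a vortex at $p\in\Omega$ is ${\cal E}(p)+o(1)$. States reaching this value approach $e^{\pm iS}$, up to a constant phase, in $H^1_{\rm loc}(\Omega\setminus\{p\})$. The line-source method gives Eq. (12) with a larger length $\ell_0$, where

$$w(p)\ln\frac{\ell_0}{\ell}=\frac1{2\pi}\int_\Omega w\,|{\bf v}_0-{\bf v}|^2>0. \tag{13}$$

**(b) Generation of rings.** Every minimizer of Eq. (5) hosts a vortex at $(R',0)$ with $R'=R+O(\epsilon^{1/8}L)$. Its flow approaches $\pm{\bf v}$, and $E_c(R)={\cal E}(R,0)+o(1)$ for every admissible kernel.

**(c) Nucleation barrier.**

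$$E_b=\frac2{3\sqrt3}\,\ln\frac{c_0\sqrt{2/3}\;\ell(p_0)}{\epsilon}+o(1). \tag{14}$$

**(d) Stationary ring.** For all small $\epsilon$, Eq. (1) has a solution $\eta u$, with $u\in X$, whose energy is $E_b+o(1)$ and whose flow approaches $\pm{\bf v}$. It hosts a vortex at $(R_{\rm eq},0)$, where

$$R_{\rm eq}=\frac1{\sqrt3}+\frac{b(\lambda)}L+o\!\left(\frac1L\right),\qquad b(\lambda)=\frac1{3\sqrt3}\left[R\,\partial_R\ln\ell-\frac12\right]_{p_0}. \tag{15}$$

For the spherical trap, summing Eq. (11) as described at the end of the Appendix gives $\ell(p_0)\simeq0.349$ and $R\,\partial_R\ln\ell\simeq-0.50$. Hence

$$E_b\simeq\frac2{3\sqrt3}\ln\frac{0.418}\epsilon,\qquad R_{\rm eq}\simeq\frac1{\sqrt3}-\frac{0.19}L. \tag{16}$$

The table compares the three descriptions. Its last two columns evaluate the asymptotic formulas for the spherical condensate of Ref. [3], which has $\epsilon\simeq1/104$.

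| Description | Cutoff length | $b$ | $R_{\rm eq}$ | Barrier per atom ($\hbar\omega_\perp$) |
|---|---|---|---|---|
| Leading logarithm, $wL$ | undetermined | undetermined | 0.58 | 0.20 |
| Line source | 0.608 | $+0.14$ | 0.61 | 0.19 |
| Present result | 0.349 | $-0.19$ | 0.54 | 0.16 |

The line-source row reproduces the value $R_{\rm eq}\simeq0.6$ of Ref. [3]. Its shift above $1/\sqrt3$ is thus caused by the assumed velocity field, and the GP ring lies on the other side. The same assumption raises the barrier by about 15%.

Reference [3] tested its method against a calculation with a free phase at the smaller radius $R\simeq0.30$. It reported energies per atom of $37.167$ and $37.164\,\hbar\omega_\perp$. At that radius our series give $\ln(\ell_0/\ell)\simeq0.08$, or about $0.003\,\hbar\omega_\perp$ per atom, consistent with the reported difference. At the stationary radius the error is about nine times larger.

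## V. Summary

We have found the flow of a coaxial vortex ring in a TF condensate of arbitrary aspect ratio, and proved that it gives the GP energy including the nonlogarithmic term. The same analysis yields a way of generating rings without a velocity ansatz, the nucleation barrier, and the first correction to the radius of a stationary GP ring.

The results are asymptotic, and we have not bounded the remainders at a given $\epsilon$. The barrier refers to paths in the symmetry class $X$. Stability against bending [6,8] is a separate question.

## Appendix

Constants $C,c>0$ do not depend on $\epsilon$.

### 1. Ground state

With $\rho_+=\max(\rho,0)$, we need

$$\begin{gathered}\eta\le\min(1,e^{1+\rho}),\qquad\eta^2=\rho_++O(\sqrt\epsilon)\ \text{ on bounded sets},\\ \eta^2=\rho+O(\epsilon)\ \text{ in }C^1_{\rm loc}(\Omega).\end{gathered} \tag{A1}$$

These bounds follow by comparison. The constant $1$ is a supersolution of Eq. (1), and so is $e^{1+\rho}$ in the region $\rho\le-1$.

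Next take a three-dimensional ball of radius $t=\sqrt\epsilon$, with radial coordinate $x$. On it, $(\max\rho_+)^{1/2}+3\epsilon t/(t^2-x^2)$ is a supersolution. The first Dirichlet eigenfunction with squared amplitude $\min\rho-\pi^2\epsilon^2/t^2$ is a subsolution when this number is positive. Their central values give the second bound.

Finally, $q=\eta-\sqrt\rho$ obeys $-\epsilon^2\Delta q+\eta(\eta+\sqrt\rho)q=\epsilon^2\Delta\sqrt\rho$. The maximum principle gives $q=O(\epsilon^2)$ locally in $\Omega$. Hence $\Delta q=O(1)$, and $\nabla q=O(\epsilon)$ by interpolation.

### 2. Two known results

For fixed $\kappa>0$ put $e_\kappa=\frac12|\nabla u|^2+\kappa(1-|u|^2)^2/4\epsilon^2$. Vorticities are compared in the dual norm used in Eq. (3). By density, $u$ may be assumed smooth.

**(I)** (Ref. [16], Theorems 4.1 and 6.1.) Suppose $\int_Ue_\kappa\le CL$. Then there are finitely many disjoint disks, of total radius $\epsilon^{1/4}$, outside which $||u|-1|\le\epsilon^{1/8}$, except within $O(\epsilon)$ of $\partial U$. Let $x_i$ be their centers and $n_i$ their winding numbers, set to zero for disks meeting that boundary layer. Then

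$$\int_Ue_\kappa\ge\tfrac34\pi L\sum|n_i|-C,\qquad\Big\|\det\nabla u-\pi\sum n_i\delta_{x_i}\Big\|\le C\epsilon^{1/4}L.$$

**(II)** (Ref. [17], for a centered vortex.) If $\det\nabla u\to\pm\pi\delta_0$ on the unit disk, the integral of $e_1$ over it is at least $\pi\ln(c_0/\epsilon)-o(1)$. The constant is that of the radial vortex profile [18].

### 3. Lower bound

Let $u$ host a vortex at $p$, which may depend on $\epsilon$ but converges in $\Omega$. We may assume $F[u]\le{\cal E}(p)+C$. By Eq. (A1), replacing $\eta^2$ by $\rho$ on compact subsets of $\Omega$ changes $F$ by $o(1)$.

Let $U_t$ be the disk of radius $t$ about $p$, and put $I(t)=\int_{U_t}e_\kappa$. Rescaling $U_t$ to unit size turns the error in Eq. (3) into $\epsilon^{1/5}/t$. For fixed small $\sigma$, result (II) therefore gives

$$I(t)\ge\pi\ln(c_0\sqrt\kappa\,t/\epsilon)-o(1),\qquad\text{uniformly for }\epsilon^{1/8}\le t\le\sigma.$$

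Choose $K\ge1+\max_\Omega|\nabla w|$ and $\kappa\le\min_{U_\sigma}\rho$. The contribution $F_{\rm in}$ of $U_\sigma$ satisfies

$$\begin{aligned}\pi F_{\rm in}+o(1)&\ge\int_{U_\sigma}[w(p)-Kd]\,e_\kappa\\&=[w(p)-K\sigma]I(\sigma)+K\int_0^\sigma I(t)\,dt\\&\ge\pi w(p)\ln\frac{c_0\sqrt\kappa\,\sigma}{\epsilon}-\pi K\sigma-o(1).\end{aligned} \tag{A2}$$

Thus the energy outside $U_\sigma$ is bounded. Following an idea of Ref. [19], take $\kappa$ close to $\rho(p)/2$. The terms discarded in the first line of Eq. (A2) are also bounded, and they control both $d|\nabla u|^2$ and the potential term. On any fixed disk around $p$ compactly contained in $\Omega$, it follows that

$$\int d\,|\nabla u|^2=O(1),\qquad\int\frac{(1-|u|^2)^2}{\epsilon^2}=O(1),\qquad\frac12\int|\nabla u|^2=\pi L+O(1). \tag{A3}$$

Along a subsequence, $u$ converges weakly in $H^1_{\rm loc}(\Omega\setminus\{p\})$ to a unimodular field $e^{iS_*}$. By Eq. (3) its winding number is $\pm1$, and we take it to be $+1$.

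For $0<t_1<t_2$, the band $T=\{t_1<\psi<t_2\}$ has compact closure in $\Omega\setminus\{p\}$. Since $\nabla S_*$ is curl free with circulation $2\pi$, Eq. (6) and integration by parts give $\int_Tw\,{\bf v}\cdot\nabla S_*=2\pi(t_2-t_1)$. The same holds with ${\bf v}$ in place of $\nabla S_*$. Therefore

$$\frac1{2\pi}\int_Tw|\nabla S_*|^2=t_2-t_1+\frac1{2\pi}\int_Tw|\nabla S_*-{\bf v}|^2. \tag{A4}$$

Let $t_1\to0$ and $t_2=\min_{\partial U_\sigma}\psi=w(p)\ln(\ell/\sigma)+O(\sigma\ln\sigma)$. The band then lies outside $U_\sigma$. Add Eqs. (A2) and (A4), using lower semicontinuity, and let $\sigma\to0$ with $\kappa\to\rho(p)$. This gives

$$\liminf\,\{F[u]-{\cal E}(p)\}\ge\frac1{2\pi}\int_\Omega w|\nabla S_*-{\bf v}|^2\ge0. \tag{A5}$$

If $F-{\cal E}\to0$, then $\nabla S_*={\bf v}$. No energy is then lost in the weak limit, so the convergence is strong.

### 4. Trial states

Let $\Theta_p=\arg\{[r-R+i(z-Z)]/[r+R+i(z-Z)]\}$. Let $f$ be the radial vortex profile, cut off so that it equals $1$ beyond a large fixed radius. We take

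$$u_p=f\big(\sqrt{\rho(p)}\,d/\epsilon\big)\,e^{i(\Theta_p+\chi)}, \tag{A6}$$

with $\chi$ smooth and compactly supported. This state satisfies Eq. (3). By Eq. (A1), its energy is, up to $o(1)$ and an arbitrarily small cutoff error,

$$\lim_{\sigma\to0}\left[w(p)\ln\frac{c_0\sqrt{\rho(p)}\,\sigma}\epsilon+\frac1{2\pi}\int_{\Omega\setminus U_\sigma}w|\nabla(\Theta_p+\chi)|^2\right].$$

For $\chi=S-\Theta_p$, Eq. (A4) shows that this equals ${\cal E}(p)$. That choice is single valued, has gradient $O(\ln d)$ near $p$, and has finite $\int w|\nabla\chi|^2$.

To make it admissible, regard it as a function in three dimensions, replace it by $\chi(t{\bf x})$ with $t<1$, mollify, and cut off outside the TF ellipsoid. Since $\rho({\bf x})\le\rho(t{\bf x})$, these approximations converge in the weighted norm. They also converge in $W^{1,4}$ near $p$, which controls the cross term with $\nabla\Theta_p$. Together with Eq. (A5), this proves the first two claims in (a).

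A line-source state has the form $|u|e^{iS_0}$ with $\nabla S_0={\bf v}_0$. If its energy is $O(L)$, then $\int|1-|u|^2|/d=O(\epsilon L)$ near $p$, so it satisfies Eq. (3). Using $S_*=S_0$ in Eq. (A5), and $\chi=S_0-\Theta_p$ in the trial state, gives Eq. (13). The integral is positive because ${\bf v}_0\cdot\nabla\rho\not\equiv0$.

For $Z=0$ we take $\chi$ odd in $z$. Then $u_p\in X$, and $u_p(r,0)$ is odd about $R$, so $M_R[u_p]=0$.

### 5. The constraint and the barrier

Write $w(R)=w(R,0)$ and ${\cal E}(R)={\cal E}(R,0)$. Suppose that $u\in X$, $F[u]\le w(R)L+C$ and $|M_R[u]|\le\frac12$. Result (I) and the choice of $U$ give $\sum|n_i|\le\frac{16}9+o(1)$, hence $\sum|n_i|\le1$.

Call $r$ good if the vertical line through it misses all the disks. The other values have total length at most $2\epsilon^{1/4}$. By the trace inequality they contribute $O(\epsilon^{1/8}L)$ to $\int|u(r,0)|\,dr$. Since $|M_R|\le\frac12$, $u(r,0)$ takes both signs at good points of $(R-\delta,R+\delta)$.

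Choose $0<h\le3\epsilon^{1/4}$ so that the lines $z=\pm h$ miss the disks. For good $r_1<r_2$, consider the rectangle $[r_1,r_2]\times[-h,h]$. By symmetry, its upper and lower halves contribute equal phase changes. Its winding number is therefore odd exactly when $u(r_1,0)$ and $u(r_2,0)$ have opposite signs.

It follows that exactly one disk has nonzero winding number, that it lies in $|z|<h$, and that the sign at good points changes only there. If $R'$ is its radial coordinate, $u$ hosts a vortex at $(R',0)$, and

$$\begin{gathered}\int_{R-\delta}^{R+\delta}|u(r,0)\mp{\rm sgn}(r-R')|\,dr=O(\epsilon^{1/8}L),\\ M_R[u]=\mp2\int_0^{R'-R}k(x)\,dx+O(\epsilon^{1/8}L).\end{gathered} \tag{A7}$$

Setting $M_R=0$ and using Eqs. (A5) and (A6) proves (b).

Every path from $1$ to $-1$ crosses $M_{R_0}=0$, so $E_b\ge{\cal E}(R_0)-o(1)$.

For the converse, freeze $f$, $\chi$ and the core width in Eq. (A6) at their values for $p_0$, and let $R$ run from $0$ to $\infty$. At fixed $\epsilon$ these states and their gradients are uniformly bounded, so the path is continuous by dominated convergence. Its endpoints are $fe^{i\chi}$, with the core at the origin, and $-e^{i\chi}$. Interpolating the modulus to $1$ and $\chi$ to $0$ joins them to $\pm1$ at energy $O(1)$.

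The bound $r|\nabla\Theta_p|^2\le r/d^2+3/d$ and Eq. (A1) give, uniformly in $R$,

$$F\le[R(1-R^2)_++o(1)]L+C.$$

The maximum along the path is thus reached at $R=R_0+o(1)$. Near $R_0$, the energy is $w(R)L$ plus a continuous function of $R$, up to $o(1)$. Since $w(R)\le w(R_0)$, the maximum is at most ${\cal E}(R_0)$ plus an arbitrarily small error. This proves (c).

Normalizing the trial states to the ground-state particle number multiplies them by $1+O(\epsilon^2)$ and changes $F$ by $o(1)$. Hence (a)–(c) also hold at fixed $N$, the setting of Ref. [3].

### 6. The stationary ring

*Force on the ring.* Let $u\in X$ host a vortex at $(R',0)$, with $R'\to R_0$ and $F[u]\le{\cal E}(R')+C$. Take a smooth cutoff $\zeta$, even in $z$, supported in $U$, and equal to $1$ within distance $3\delta/2$ of $p_0$. Define $u_t(r+t\zeta,z)=u(r,z)$. For small $t$, $u_t$ hosts a vortex at $(R'+t,0)$. We claim that

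$$\frac{dF[u_t]}{dt}\Big|_{t=0}={\cal E}'(R')+O(1), \tag{A8}$$

and that the error is $o(1)$ if $F[u]={\cal E}(R')+o(1)$.

By Eq. (A1), we may replace $\eta^2$ by $\rho$ on $U$, both in $F[u_t]$ and in its first derivative. After a change of variables, $t$ appears only in smooth coefficients. Near the core, the coefficient of $|\nabla u|^2/2\pi$ is $w(r+t,z)$. This coefficient and its $t$ derivatives differ from their values at the vortex by $O(d)$.

Equation (A3) then shows that $G(t)=F[u_t]-{\cal E}(R'+t)$ has bounded first and second derivatives, which gives Eq. (A8). Moreover, Eq. (A5) gives $G(\pm t)\ge-o(1)$ for each fixed small $t>0$. If $G(0)=o(1)$, Taylor's formula yields $|G'(0)|\le Ct+o(1)/t$. Hence $G'(0)=o(1)$.

*Existence.* Put $M=M_{R_0}$ and $P(M)=(L^{2/3}|M|-1)_+^2$. Let $\Gamma(x)\le x$ be smooth and nondecreasing, equal to $x$ for $x\le1$ and constant for $x\ge2$. Consider

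$$\hat F[u]=\Gamma\big(F[u]-{\cal E}(R_0)\big)-P(M[u]).$$

The two bounds in part 5 show that the min-max level $\hat c$ of $\hat F$ between $1$ and $-1$ is $o(1)$, while $\hat F[\pm1]\to-\infty$.

Fix a small $\epsilon$ and take a sequence with $\hat F\to\hat c$ and $\Gamma'F'-P'M'\to0$. Where $\Gamma'\ne0$, both $F$ and $F'$ are bounded. If $\Gamma'\to0$ along a subsequence, then $P'\to0$ and so $P\to0$. This forces $\Gamma\to\hat c<1$, hence $\Gamma'=1$, a contradiction.

Thus $\Gamma'$ stays away from zero and the sequence is bounded. It has a convergent subsequence, because the energy space of the trap embeds compactly in $L^2\cap L^4$. The mountain-pass theorem [20] now provides $u\in X$ with

$$\Gamma'F'=P'M',\qquad\Gamma'>0,\qquad F\le{\cal E}(R_0)+2,\qquad P\le3.$$

By Eq. (A7), $u$ hosts a vortex at $R'=R_0+O(L^{-2/3})$. Since $w'(R_0)=0$, we have ${\cal E}(R')={\cal E}(R_0)+o(1)$, and Eq. (A8) applies. The source $M'$ is smooth along the plane $z=0$, so tangential elliptic regularity gives $\zeta\partial_ru\in H^1$. Consequently $d\hat F[u_t]/dt=0$ at $t=0$.

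Suppose $P>0$. Then $|R'-R_0|\ge cL^{-2/3}$. Move the ring away from $R_0$. By Eq. (A8), $F$ decreases at a rate of at least $cL^{1/3}-C$. Since $M[u_t]=\int k(r+t-R_0)u(r,0)\,dr$, Eq. (A7) shows that $|M|$ increases at the rate $2k(0)+o(1)$. Both changes lower $\hat F$, which is a contradiction.

Hence $P=P'=0$ and $F'=0$ on $X$. The GP equation respects the symmetries defining $X$, so $\eta u$ solves Eq. (1). Its energy is ${\cal E}(R_0)+\hat c={\cal E}(R')+o(1)$, and its flow converges by Eq. (A5).

*Radius.* The sharper form of Eq. (A8) now gives ${\cal E}'(R')=o(1)$, that is,

$$(1-3R'^2)L+\frac23\left[R\,\partial_R\ln\ell-\frac12\right]_{p_0}=o(1).$$

This is Eq. (15), and completes the proof of (d).

### 7. Constants for the spherical trap

At $Z=0$ only odd $l$ contribute to Eq. (11), with weights $c_l=[P_l^1(0)]^2/l(l+1)$. At $s^2=1/3$, the power series in Eq. (10) give:

| $l$ | 1 | 3 | 5 | 7 |
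|---|---|---|---|---|
| $c_l$ | 1/2 | 3/16 | 15/128 | 175/2048 |
| $D_l$ | 4.4639 | 7.6273 | 11.3163 | 15.1984 |
| $s\,\partial_s\ln D_l$ | 1.1167 | 0.4078 | 0.1549 | 0.0705 |

These terms contribute $-0.577$ to $\ln\ell$ and $-1.473$ to $R\,\partial_R\ln\ell$.

In the variable $\tau=\ln s$, $1/D_l$ is the diagonal Green function of $-\partial_\tau^2+\nu^2+W$, with $\nu=l+\frac12$ and $W=s^2Q$. Since $W$ is positive and increasing, every term of the series is negative and decreasing in $s$. The $l=1$ term alone therefore establishes $b(1)<0$. For $l\ge9$ we use

$$\frac{2l+1}{D_l}-1=-\frac W{2\nu^2}+\frac{3W^2-W_{\tau\tau}}{8\nu^4}+O(\nu^{-6}),$$

which brings the two totals to $-0.582$ and $-1.50$. The quoted decimals include this tail estimate and are not rigorous enclosures.

For the line source, two integrations by parts in $\int\rho|\nabla\psi_0|^2/r$ give

$$w(p)\ln\frac{e^2\ell_0}{8R}=\frac1{2\pi}\int_{s=1}\frac{\psi_0^2}{r}\,d\theta-\frac1{2\pi}\int_\Omega\frac{\psi_0^2}r.$$

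Inserting the Legendre series of $\psi_0$ at $Z=0$, we obtain

$$\ln\ell_0=\ln8R-2+\frac{\pi}{1-R^2}\sum_{l\ {\rm odd}}c_l\left[\frac{2l\,R^{2l+1}}{4l^2-1}-\frac{2R^2}{(2l-1)(2l+3)}\right].$$

At $R_0$ this gives $\ell_0\simeq0.608$ and $R\,\partial_R\ln\ell_0\simeq1.24$, the values used in Sect. IV.
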